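\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib,parskip,fullpage,times}
\usepackage[colorlinks]{hyperref}
\bibpunct{(}{)}{;}{a}{,}{,}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\init}{\mathrm{init}}
\newcommand{\Lmin}{\Lambda_{\min}}
\newcommand{\Lmax}{\Lambda_{\max}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lVert#1\rVert_2}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\crit}{crit}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Sparse oracle inequalities for high dimensional regression\\
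without an upper sparse eigenvalue condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $Y=X\beta+\epsilon$, where $\beta\in\R^p$ is $s$-sparse, the columns of
$X_{n\times p}$ have length $\sqrt n$, and $\epsilon\sim N(0,\sigma^2I_n)$.
Put $\lambda=\sqrt{2\log p/n}$ and
$s_0=\lceil\sum_j\min(\beta_j^2/(\lambda\sigma)^2,1)\rceil$.
Zhou (2010, 2023) proved that the Thresholded Lasso selects at most $2s_0$ variables
and has squared $\ell_2$ loss $O(s_0\lambda^2\sigma^2)$, under a restricted
eigenvalue (RE) condition and both upper and lower sparse eigenvalue conditions.
We show that the lower sparse eigenvalue $\Lmin(2s)$ is enough. We construct an
estimator that selects at most $s_0$ variables and whose loss is at most an absolute
constant times $s_0\lambda^2\sigma^2/\Lmin(2s)$. A variant has the minimax
logarithmic factor and pays no logarithm for strong coefficients. No least squares
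fit on $2s_0$ variables has such a guarantee. Our estimator searches over subsets.
In polynomial time and under the RE condition, we select at most $s_0$ variables and
lose an additional factor $\min\{\Lmax(s),s_0,\sqrt{s/s_0}\}\le s^{1/3}$.
Under the planted clique conjecture, the exponent of this factor is optimal among
polynomial time estimators, in each of its three regimes.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A high dimensional regression often has a few coefficients that stand out from the
noise and many more that do not. One would like to pay for each coefficient of the
second kind no more than its square. We study when this is possible in the linear model
\begin{equation}
\label{eq:model}
Y=X\beta+\epsilon,\qquad \epsilon\sim N(0,\sigma^2I_n),
\end{equation}
where $X$ is a fixed $n\times p$ matrix with columns of length $\sqrt n$.
The support $S=\supp(\beta)$ is nonempty and has at most $s$ elements, with
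$2s\le n\le p$. The noise level $\sigma$ and the upper bound $s$ are known.
We write
\[
A=X/\sqrt n,\qquad y=Y/\sqrt n,\qquad \xi=\epsilon/\sqrt n,\qquad
\sigma_n^2=\sigma^2/n,\qquad \lambda=\sqrt{2\log p/n}.
\]
For $U\subseteq[p]=\{1,\dots,p\}$, the matrix $A_U$ consists of the columns in $U$.
The symbol $v_U$ denotes the restriction of $v$ to $U$, extended by zeros where needed.

The Thresholded Lasso of \citet{Zhou10} starts from the Lasso \citep{Tib96},
\begin{equation}
\label{eq:lasso}
\beta_{\init}\in\arg\min_b\ \tfrac12\tn{y-Ab}^2+\lambda_n\norm{b}_1,
\end{equation}
discards the small coordinates, and refits the others by ordinary least squares (OLS).
When the columns are correlated, the discarded variables can together bias the refit
heavily. We avoid this by measuring residuals only along directions that no sparse
group of weak variables can disturb much. This gives the following
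{\bf Score Selection Procedure}, whose weights $\ell_1\ge\dots\ge\ell_p$ are specified
in Section~\ref{sec:main}.
\begin{enumerate}
\item For each $U\subseteq[p]$ with $1\le|U|\le2s$, define a norm on $\R^n$ by
\[
N_U^2(w)=\tn{w}^2+\max_{V\supseteq U,\ |V|\le2s}\tn{A_V^Tw}^2 .
\]
For a unit vector $v\in\R^U$, the \emph{score vector} $w_{U,v}$ minimizes $N_U(w)$
subject to $A_U^Tw=v$.
\item Fix a $1$-net $\mathcal N_U$ of the unit sphere of $\R^U$, consisting of at most
$3^{|U|}$ unit vectors. For $b\in\R^p$, set $Z_\emptyset(b)=0$ and
\[
Z_U(b)=\max_{v\in\mathcal N_U}\ |\ip{w_{U,v},\,y-Ab}|\,/\,N_U(w_{U,v}).
\]
\item Let $\pen(k)=2\sigma_n^2\sum_{j\le k}\ell_j$ and
$\Delta(I,U)=\pen(|U|)-\pen(|I|)+4\sigma_n^2|I|$. Return a minimizer
$(I,\widehat\beta)$ of
\begin{equation}
\label{eq:crit}
\crit(I,b)=\max_{|J|\le s}\big[Z_{I\cup J}^2(b)-\Delta(I,I\cup J)\big]_++2\pen(|I|)
\end{equation}
over $|I|\le s$ and $\supp(b)\subseteq I$.
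\end{enumerate}
The score vectors depend on $X$ and $s$ only, and no eigenvalue of the design enters
the penalty. A minimizer exists because $\crit(I,\cdot)$ is continuous and coercive
on $\R^I$.

\subsection{Conditions on the design}
Let $\Lmin(k)$ and $\Lmax(k)$ be the minimum and maximum of $\tn{Av}^2$ over unit
vectors with at most $k$ nonzero entries. Thus $\Lmin(k)\le1\le\Lmax(k)\le k$.
Our standing assumption is
\begin{equation}
\label{eq:lse}
\Lmin(2s)>0 .
\end{equation}
This is equivalent to the identifiability of $s$-sparse vectors, and it makes the
constraint in Step~1 feasible. The next condition is needed only for the polynomial
time procedure.
\begin{assumption}
\textnormal{({\bf Restricted eigenvalue condition $RE(k,k_0,X)$}; \citealp{BRT09})}
There is a finite $K$ such that $\tn{v_J}\le K\tn{Av}$ whenever $|J|\le k$ and
$\norm{v_{J^c}}_1\le k_0\norm{v_J}_1$. The smallest such $K$ is denoted by $K(k,k_0)$.
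\end{assumption}
We always have $K(k,k_0)\ge1$. Our bounds are expressed through
\[
\Gamma(k)=\min\Big\{\frac1{\Lmin(2s)},\ \frac{\Lmax(2s)}{\Lmin(k)}\Big\},
\qquad 1\le k\le 2s,
\]
which is at least $1$ and is nondecreasing in $k$. Apply the RE condition to a
$2k$-sparse vector, with $J$ its $k$ largest coordinates. For $k_0\ge1$ and $k\le s$
this gives $\Lmin(2k)\ge1/(2K^2(k,k_0))$, and so
\begin{equation}
\label{eq:gammaK}
\Gamma(2k)\le2K^2(k,k_0)\,\Lmax(2s).
\end{equation}
A bound on $\Lmax(2s)$ excludes some very simple designs. If
\begin{equation}
\label{eq:equi}
n=p\quad\text{and}\quad A^TA=\tfrac12(I_p+\one\one^T),
\end{equation}
then $\Lmin(2s)=1/2$ and $K(k,k_0)\le\sqrt2$ for all $k,k_0$, while $\Lmax(2s)=s+1/2$.

\subsection{Oracle inequalities}
The benchmark of \citet{DJ94} and \citet{CT07} is the ideal risk
$\sum_j\min(\beta_j^2,\sigma^2/n)$. The associated essential sparsity is
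\begin{equation}
\label{eq:s0}
s_0=\Big\lceil\sum_{j=1}^p\min\big(\beta_j^2/(\lambda\sigma)^2,1\big)\Big\rceil,
\quad\text{so that}\quad
s_0\lambda^2\sigma^2\le2\log p\,\Big(\frac{\sigma^2}n+
\sum_{j=1}^p\min\big(\beta_j^2,\frac{\sigma^2}n\big)\Big).
\end{equation}
Here $1\le s_0\le s$, and $s_0$ may be far smaller than $s$. In the terminology of
\citet{Zhou10}, an estimator satisfies the \emph{sparse oracle inequalities} if it uses
at most $2s_0$ variables and has squared loss $O(s_0\lambda^2\sigma^2)$.

Theorem~1.3 of \citet{Zhou10} establishes them for the Thresholded Lasso under
$RE(s_0,6,X)$, condition \eqref{eq:lse}, and a bound on $\Lmax(2s)$. The result holds
on the event
\[
\T_a=\big\{\norm{A^T\xi}_\infty\le\sqrt{1+a}\,\lambda\sigma\big\},\qquad
\PP(\T_a)\ge1-(\sqrt{\pi\log p}\,p^a)^{-1},\qquad a\ge0 .
\]
Theorem~2.1 of \citet{Zhou23} relaxes the first hypothesis to $RE(s_0,4,X)$.
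In both papers the explicit bound given for the constant in front of
$s_0\lambda^2\sigma^2$ is at least $K^4\Lmax^2(2s)/3$, where $K$ is the RE constant.
The threshold must also be tuned to $K$ and $\Lmax$.

\subsection{Sparse oracle inequalities under a lower sparse eigenvalue}
\label{sec:main}
Our main theorem drops both the RE condition and the upper sparse eigenvalue condition.

\begin{theorem}\textnormal{({\bf Ideal model selection under identifiability})}
\label{thm:main}
Assume \eqref{eq:lse}. Let $a\ge0$ and run the Score Selection Procedure with the flat
weights $\ell_j=(1+a)\log(8p)$. With probability at least $1-p^{-1-a}$,
\[
|I|\le s_0\qquad\text{and}\qquad
\tn{\widehat\beta-\beta}^2\le C(1+a)\,\Gamma(2s_0)\,s_0\lambda^2\sigma^2,
\]
where $C=5400$. In particular,
\[
\tn{\widehat\beta-\beta}^2\le\frac{2C(1+a)\log p}{\Lmin(2s)}
\Big(\frac{\sigma^2}n+\sum_{j=1}^p\min\big(\beta_j^2,\frac{\sigma^2}n\big)\Big).
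\]
\end{theorem}
We have made no attempt to reduce numerical constants. By \eqref{eq:gammaK}, the design
factor is at most $2K^2\Lmax(2s)$, against $K^4\Lmax^2(2s)$ in the earlier results.
So, up to an absolute constant, Theorem~\ref{thm:main} is at least as strong on every
design that they cover. For the design \eqref{eq:equi}, a factor of order at least $s^2$
is replaced by a constant. If one knows a lower bound $\phi$ for $\Lmin(2|S|)$ in place
of a bound on $|S|$, one can take for $s$ the largest integer with $\Lmin(2s)\ge\phi$.

Decreasing weights also improve the logarithm, and they give a bound in expectation.

\begin{theorem}\textnormal{({\bf Only weak coefficients pay a logarithm})}
\label{thm:sorted}
Assume \eqref{eq:lse} and use the sorted weights $\ell_j=\log(8p/j)$.
For $T\subseteq S$, let $W_T$ be the set of $j\in T$ with
$\beta_j^2<192\,\sigma_n^2\log(8p/|T|)/\Lmin(2s)$. Then
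\[
\E\tn{\widehat\beta-\beta}^2\le\frac{900}{\Lmin(2s)}\ \min_{T\subseteq S}
\Big\{\tn{\beta_{T^c}}^2+\frac{\sigma^2}n
\Big(2+|T|+|W_T|\log\frac{8p}{|T|}\Big)\Big\},
\]
where the logarithmic term is zero for $T=\emptyset$.
\end{theorem}
Taking for $T$ the $k$ largest coefficients gives the best $k$-term approximation error
plus the minimax rate $\sigma_n^2k\log(8p/k)$. If these $k$ coefficients are strong,
the second term is of order $\sigma_n^2k$, whatever the number of weak ones.

The factor $1/\Lmin(2s)$ cannot be reduced in general. Let
$A^TA=\phi I_p+(1-\phi)\one\one^T$ with $0<\phi\le1$, so that $\Lmin(2s)=\phi$.
Suppose that $S$ is known, $|S|=s$, and all coefficients in $S$ exceed a given level.
The classical minimax risk is then
$\sigma_n^2\operatorname{tr}(A_S^TA_S)^{-1}\ge\sigma_n^2(s-1)/\phi$.

\subsection{Connecting to least squares refitting}
No sharper analysis of the Thresholded Lasso could give Theorem~\ref{thm:main}.

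\begin{proposition}
\label{prop:ols}
Let the design satisfy \eqref{eq:equi}. Let $k$ be an integer with $2\le k\le(s-1)/4$ and
$(k-1)(s-1)\ge64(1+a)$. There is an $s$-sparse $\beta$ with $s_0=k$ such that, on $\T_a$,
the OLS estimator on every model $I$ with $|I|\le2s_0$ has squared $\ell_2$ loss at least
$s\lambda^2\sigma^2/512$.
\end{proposition}
The bound holds for all such $I$ at once. It therefore applies to the Thresholded Lasso,
the Gauss-Dantzig selector and $\ell_0$ penalized least squares, under any tuning.
Each of them either selects more than $2s_0$ variables or loses a factor of order $s/s_0$.

\subsection{Thresholding in polynomial time}
\label{sec:poly-intro}
The criterion \eqref{eq:crit} involves exponentially many subsets. In
Section~\ref{sec:poly} we define a polynomial time procedure, the
\emph{Clipped Thresholded Lasso}. It moves each coordinate of $\beta_{\init}$ into an
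interval around a debiased estimate and then thresholds, without refitting. It has two
tuning constants $D$ and $\bar\Lambda$, and it does not use $s_0$.

\begin{theorem}\textnormal{({\bf Model selection in polynomial time})}
\label{thm:poly}
Assume \eqref{eq:lse} and $RE(s_0,4,X)$. Choose
\[
\lambda_n\ge2\sqrt{1+a}\,\lambda\sigma,\qquad
D\ge16K^2(s_0,4)/\sqrt{\Lmin(2s)},\qquad \bar\Lambda\ge\Lmax(s).
\]
With probability at least $\PP(\T_a)-p^{-3}$, the Clipped Thresholded Lasso satisfies
\[
|\supp(\widehat\beta)|\le s_0,\qquad
\tn{\widehat\beta-\beta}^2\le9D^2\rho\,s_0\lambda_n^2,\qquad\text{where}\quad
\rho=\min\big\{\bar\Lambda,\ s_0,\ \sqrt{s/s_0}\big\}\le s^{1/3}.
\]
\end{theorem}
The choice $\bar\Lambda=s$ is always allowed, so no upper eigenvalue condition is
required. We point out that $D$ involves $1/\Lmin(2s)$, whereas the constants of
\citet{Zhou10,Zhou23} involve only $1/\Lmin(2s_0)$.

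All three terms in $\rho$ are needed if the following standard conjecture holds; see
\citet{BR13} and \citet{BBH18}. As is customary for reductions to Gaussian models, we
count operations on real numbers, and draws of uniform or normal variables, at unit cost.

\begin{assumption}\textnormal{({\bf Planted clique conjecture})}
\label{ass:pc}
Let $\PP_0$ be the law of the random graph $G(N,1/2)$. Let $\PP_1$ be its law after a
clique is added on a uniformly random set of $\omega$ vertices. Along any sequence with
$N\to\infty$ and $\limsup\log\omega/\log N<1/2$, every randomized polynomial time test
satisfies $\PP_1(\text{reject})-\PP_0(\text{reject})\to0$.
\end{assumption}
Fix $0<\alpha<1$ and $\gamma>0$. Let $\mathcal P_s$ be the set of instances
$(X,\beta,\sigma)$ of \eqref{eq:model} with $|S|\le s$ and
\[
p\le s^2,\qquad \Lmin(2s)\ge1/4,\qquad K(s,6)\le3,\qquad
\Lmax(2s)\le s^\gamma,\qquad s_0\le s^\alpha .
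\]

\begin{theorem}\textnormal{({\bf Optimality among polynomial time estimators})}
\label{thm:hard}
Suppose that Assumption~\ref{ass:pc} holds. Let $r=\min\{\gamma,\alpha,(1-\alpha)/2\}$
and $0\le r'<r$. Every randomized polynomial time estimator
$\widehat\beta=\widehat\beta(X,Y,\sigma,s)$ satisfies
\[
\lim_{s\to\infty}\ \inf_{(X,\beta,\sigma)\in\mathcal P_s}
\PP\big(\tn{\widehat\beta-\beta}^2\le s^{\alpha+r'}\lambda^2\sigma^2\big)=0 .
\]
\end{theorem}
The estimator here need not be sparse. On $\mathcal P_s$, Theorem~\ref{thm:main} gives
loss $O(s^\alpha\lambda^2\sigma^2)$. Theorem~\ref{thm:poly} with $\bar\Lambda=s^\gamma$
gives $O(s^{\alpha+r}\lambda^2\sigma^2)$, because $\rho s_0$ increases with $s_0$.
Under the conjecture, $\alpha+r$ is thus exactly the best exponent attainable in
polynomial time, and Theorem~\ref{thm:main} has no polynomial time version, even under the
RE condition. Theorem~\ref{thm:hard} is the only conditional result of this paper.

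\subsection{Previous work}
\citet{CT07} attained the ideal risk up to a logarithm under a uniform uncertainty
principle, and \citet{ZH08} treated small coefficients under two-sided sparse eigenvalue
bounds. The results closest to ours are those of \citet{Zhou10,Zhou23}.
\citet{GBZ11} compare the thresholded and adaptive Lasso with an oracle defined through
prediction error. Passing from that oracle to \eqref{eq:s0} costs a factor $\Lmax(s)$.

Upper sparse eigenvalues are known to be unnecessary when sparsity is measured by $s$,
or by the capped $\ell_1$ norm $\sum_j\min(|\beta_j|/(\lambda\sigma),1)$
\citep{BRT09,SZ12}. The latter can be of order $\sqrt{ss_0}$. Accordingly, the factors
$\Lmax(s)$ and $\sqrt{s/s_0}$ are essentially known for the loss of the Lasso itself, and
we include Lemma~\ref{lem:lasso} only for completeness. Theorem~\ref{thm:poly} adds the
third regime and a single $s_0$-sparse estimator that attains all three.
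\citet{BLT18} obtain the factor $\log(p/s)$, with small coefficients measured in $\ell_1$.
The logarithm on strong coefficients is removed by \citet{FZ19} under an RE condition and
by \citet{Nda20} under restricted isometry. In the rates $\sigma_n^2(s+s_1\log(p/s))$ of
this kind, where $s_1$ counts the weak coefficients, a weak coefficient is charged in full
however small it is.

Our proofs use several ideas of others. Score vectors that trade bias against variance go
back to \citet{Don94}, and they underlie the debiased Lasso \citep{ZZ14,JM14}.
\citet{ZZ14} relate their existence to sparse recovery. They also obtain oracle bounds by
thresholding the debiased Lasso when the capped $\ell_1$ norm is $o(\sqrt n/\log p)$.
Estimation through optimized contrasts is developed by \citet{JN11,JN20}. The comparisons
in \eqref{eq:crit} follow \citet{GL11}, and the weights follow \citet{BM01}.
Lemma~\ref{lem:transfer} is Maurey's empirical method, and it is a small variant of the
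transfer principle of \citet{Oli16}; see also \citet{RZ13}.

Computational lower bounds for sparse regression are given by \citet{ZWJ14} and
\citet{KKMR24} for ill-conditioned designs, by \citet{BB20} for corrupted data, and by
\citet{XH26} for testing linear functionals. Theorem~\ref{thm:hard} concerns $\ell_2$
estimation in an uncorrupted Gaussian model with bounded RE constant. Its proof turns edges
into Gaussian variables as in \citet{MW15} and \citet{BBH18}. It hides a clique in a design
matrix, as \citet{WBP16} do for certifying restricted isometry, and it reads a spiked
Gaussian model as a regression, as in \citet{BPP18}.

\subsection{Organization of the paper}
Section~\ref{sec:scores} shows that \eqref{eq:lse} provides good score vectors.
Section~\ref{sec:selection} proves Theorems~\ref{thm:main} and~\ref{thm:sorted}.
Sections~\ref{sec:poly} and~\ref{sec:hard} prove Theorems~\ref{thm:poly}
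and~\ref{thm:hard}. The Appendix contains the proofs of Proposition~\ref{prop:ols} and of
all lemmas.

\section{Score vectors under a lower sparse eigenvalue}
\label{sec:scores}
The OLS fit on $U$ estimates $\ip{v,\beta_U}$ by $\ip{w,y}$ with
$w=A_U(A_U^TA_U)^{-1}v$. This $w$ has the least variance, but it may be correlated with many
columns outside $U$. We show that another choice is nearly orthogonal to all of them.
The only upper bound on the design that we use is the normalization of its columns.

\begin{lemma}
\label{lem:transfer}
Let $U\subseteq[p]$, and let $m\ge1$ be an integer with $|U|+m\le p$. For all $z\in\R^p$,
\[
\Lmin(|U|+m)\,\tn z^2\le\tn{Az}^2+\norm{z_{U^c}}_1^2/m .
\]
\end{lemma}
Duality turns this inequality into an existence statement.

\begin{lemma}\textnormal{({\bf Existence of score vectors})}
\label{lem:score}
Assume \eqref{eq:lse}.
\begin{enumerate}
\item[(a)] Let $m=2s-|U|\ge1$. For each unit vector $v\in\R^p$ there is $w\in\R^n$ with
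\[
(A^Tw-v)_U=0\qquad\text{and}\qquad
\tn w^2+m\norm{A^Tw-v}_\infty^2\le1/\Lmin(2s).
\]
\item[(b)] If $1\le|U|\le2s$ and $v\in\R^U$ is a unit vector, then
$N_U^2(w_{U,v})\le2\Gamma(|U|)$.
\end{enumerate}
\end{lemma}

\section{Nearly ideal model selection with score vectors}
\label{sec:selection}
We treat the flat and sorted weights together. Both are nonincreasing and satisfy
\begin{equation}
\label{eq:weights}
\ell_j\ge\log(8p/j)>2,\qquad \ell_j\le\ell_t+\log(t/j)\quad\text{for }j\le t .
\end{equation}
Throughout this section we assume \eqref{eq:lse}, and we fix $T\subseteq S$ and $x>0$. Put
\[
t=|T|,\qquad u=\beta_{T^c},\qquad E=\tn u^2+2\sigma_n^2x .
\]
The first lemma controls the noise on all supersets of $T$. It charges a logarithm only for
the variables added to $T$.

\begin{lemma}
\label{lem:noise}
Let $\mathcal E$ be the event that
$\ip{w_{U,v},\xi}^2\le\tn{w_{U,v}}^2\,(\Delta(T,U)+2\sigma_n^2x)$ for all $U\supseteq T$ with
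$1\le|U|\le2s$ and all $v\in\mathcal N_U$. Then $\PP(\mathcal E)\ge1-2e^{-x}$.
\end{lemma}
The next lemma plays the role of the bound for OLS with missing variables in
\citet[Lemma~4.3]{Zhou10}. The missing variables now enter through $\tn u$ alone.

\begin{lemma}\textnormal{({\bf Scores with missing variables})}
\label{lem:missing}
On $\mathcal E$, for every nonempty $U=T\cup J$ with $|J|\le s$ and every $b$ supported in $U$,
\begin{align}
\label{eq:Zupper}
Z_U^2(\beta_T)&\le E+\Delta(T,U),\\
\label{eq:Zlower}
\tn{b-\beta_T}^2&\le16\,\Gamma(|U|)\,\big(Z_U^2(b)+E+\Delta(T,U)\big).
\end{align}
\end{lemma}

\begin{lemma}\textnormal{({\bf Size and loss of the selected model})}
\label{lem:oracle}
On $\mathcal E$, the minimizer $(I,\widehat\beta)$ of \eqref{eq:crit} satisfies
\begin{equation}
\label{eq:size}
\pen(|I|)\le\pen(t)+E/2 .
\end{equation}
Moreover, let $G\ge\Gamma(\max\{|I\cup T|,1\})$ and
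$W=\{j\in T:\beta_j^2<192\,G\sigma_n^2\ell_t\}$. Then on $\mathcal E$,
\begin{equation}
\label{eq:loss}
\tn{\widehat\beta-\beta}^2\le900\,G\,\big(\tn u^2+\sigma_n^2(x+t+|W|\ell_t)\big),
\end{equation}
where terms containing $\ell_t$ are zero if $t=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=(1+a)\log(8p)$ and $\tau^2=2\sigma_n^2\ell$. Then $\pen(k)=k\tau^2$, and since
$p\ge2$ we have $\lambda^2\sigma^2\le\tau^2\le4(1+a)\lambda^2\sigma^2$.
Take $T=\{j:|\beta_j|>\lambda\sigma\}$ and $x=\ell$, so that
$\PP(\mathcal E)\ge1-p^{-1-a}$. By \eqref{eq:s0}, $t\le s_0$ and
$\tn u^2\le(s_0-t)\tau^2$. Now \eqref{eq:size} gives
\[
|I|\le t+(s_0-t+1)/2\le s_0+1/2,
\]
and hence $|I|\le s_0$. Therefore $|I\cup T|\le2s_0$, and \eqref{eq:loss} applies with
$G=\Gamma(2s_0)$. Using $|W|\le t$ and $\ell>2$, we obtain
\[
\tn{\widehat\beta-\beta}^2\le900\,G\tau^2\Big(s_0-t+\frac12+\frac t4+\frac t2\Big)
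\le1350\,G\,s_0\tau^2\le5400(1+a)\,G\,s_0\lambda^2\sigma^2 .
\]
The last assertion follows from \eqref{eq:s0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sorted}]
Fix $T$ and take $G=1/\Lmin(2s)$, so that $W=W_T$. The estimator does not depend on $x$,
and \eqref{eq:loss} fails with probability at most $2e^{-x}$ for each $x>0$.
Integrate over $x$ and then minimize over $T$.
\end{proof}

\section{Thresholding without refitting under the RE condition}
\label{sec:poly}
{\bf The Clipped Thresholded Lasso.} Let $e_1,\dots,e_p$ be the standard basis of $\R^p$.
\begin{enumerate}
\item Compute $\beta_{\init}$ from \eqref{eq:lasso}.
\item For each $j$, let $w_j$ minimize $\tn w^2+2s\norm{A^Tw-e_j}_\infty^2$, and set
$\widetilde\beta_j=\beta_{\init,j}+\ip{w_j,y-A\beta_{\init}}$.
\item For $k=1,\dots,s$, let $\mathcal K_k$ be the set of $k$-sparse vectors $b$ with
\[
\norm{b-\widetilde\beta}_\infty\le D\lambda_n\sqrt k\qquad\text{and}\qquad
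\tn{b-\beta_{\init}}^2\le D^2\lambda_n^2\min\{\bar\Lambda k,\sqrt{sk}\}.
\]
Return a point of the first nonempty $\mathcal K_k$, or $0$ if all are empty.
\end{enumerate}
Steps 1 and 2 are convex quadratic programs, and Step 3 is a thresholding rule.
Indeed, let $c_j$ be the point nearest to $\beta_{\init,j}$ in the interval
$\widetilde\beta_j\pm D\lambda_n\sqrt k$. Every $j$ whose interval excludes $0$ must be kept;
if there are more than $k$ of these, $\mathcal K_k$ is empty. Otherwise, fill the remaining
places with the indices having the largest values of
$\beta_{\init,j}^2-(\beta_{\init,j}-c_j)^2$, and set $b_j=c_j$ on the kept indices.
This $b$ minimizes $\tn{b-\beta_{\init}}$ under the sparsity and interval constraints.
So it lies in $\mathcal K_k$ whenever $\mathcal K_k$ is nonempty.

Let $T_0$ index the $s_0$ largest coefficients of $\beta$ in absolute value, and in this
section let $u=\beta_{T_0^c}$. At most $s_0$ coefficients exceed $\lambda\sigma$ in absolute
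value, so \eqref{eq:s0} gives
\begin{equation}
\label{eq:tail}
\norm u_\infty\le\lambda\sigma,\qquad \tn u\le\lambda\sigma\sqrt{s_0},\qquad
\norm u_1\le\lambda\sigma\sqrt{ss_0}.
\end{equation}
Write $K=K(s_0,4)$, $\phi=\Lmin(2s)$ and $\rho_1=\min\{\bar\Lambda,\sqrt{s/s_0}\}\ge1$.
The next two lemmas assume the hypotheses of Theorem~\ref{thm:poly}.

\begin{lemma}
\label{lem:lasso}
On $\T_a$, we have $\norm{\beta_{\init}-\beta}_1\le20K^2\lambda_n\sqrt{ss_0}$ and
$\tn{\beta_{\init}-\beta}\le15K^2\lambda_n\sqrt{\rho_1s_0/\phi}$.
\end{lemma}

\begin{lemma}
\label{lem:debias}
There is an event $\T'$ with $\PP(\T')\ge1-p^{-3}$ such that
$\norm{\widetilde\beta-\beta}_\infty\le15K^2\lambda_n\sqrt{s_0/\phi}$ on $\T_a\cap\T'$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
On $\T_a\cap\T'$, the two lemmas, \eqref{eq:tail} and $\lambda\sigma\le\lambda_n/2$ show that
$\beta_{T_0}\in\mathcal K_{s_0}$. The sets $\mathcal K_k$ increase with $k$, so
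$\widehat\beta\in\mathcal K_{s_0}$ as well. In particular $\widehat\beta$ is $s_0$-sparse.
The vector $\widehat\beta-\beta_{T_0}$ has at most $2s_0$ nonzero entries, each at most
$2D\lambda_n\sqrt{s_0}$ in absolute value. Its $\ell_2$ norm is also at most
$2D\lambda_n\sqrt{\rho_1s_0}$. Hence
$\tn{\widehat\beta-\beta_{T_0}}^2\le8D^2\rho\,s_0\lambda_n^2$.
Since $D\ge16$ and $\rho\ge1$, adding $\tn u\le\lambda_n\sqrt{s_0}/2$ gives
$\tn{\widehat\beta-\beta}\le3D\lambda_n\sqrt{\rho s_0}$.
Finally, $\rho^3\le s_0\cdot(s/s_0)=s$.
\end{proof}

\section{A computational lower bound under the RE condition}
\label{sec:hard}
We build a regression in which many weak variables offset a few strong ones, and in which the
strong ones are located at vertices of a planted clique. All limits are taken as
$s\to\infty$. Note that $r\le1/3$ and $\alpha+2r\le1$. Put $\delta=(r-r')/5$ and
\begin{gather*}
N=\lceil s^{2-2r+2\delta}\rceil,\qquad \omega=\lceil s^{1-r}\rceil,\qquad
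n=\lceil s^{1+\delta}\rceil,\qquad g=\lceil s^{r-\delta}\rceil,\\
\mu=\frac1{4\sqrt{\log N}},\qquad \kappa=s^{(\alpha+2r-2-3\delta)/2},\qquad c=\mu\kappa .
\end{gather*}
These choices give
\begin{equation}
\label{eq:scales}
\lim\frac{\log\omega}{\log N}<\frac12,\qquad \frac nN\to0,\qquad
\frac{\omega n}N\sim s^{r-\delta},\qquad \kappa^2n\to0 .
\end{equation}

{\bf The planted regression model.} Let $L$ be a set of size $N-n-1$, let $T\subseteq[n]$ and
$V\subseteq L$, and put $m=|V|$. Let $Y$, $G_l$ and $G_{l,i}$ be independent $N(0,I_n)$
vectors. We denote by $\mathcal M(T,V)$ the law of $(Y,H)$, where $H$ has the columns
\begin{equation}
\label{eq:planted}
H_{l,i}=1_{\{l\in V\}}\,(\mu\one_T+cY)+\sqrt2\,G_l+G_{l,i},\qquad (l,i)\in L\times[g].
\end{equation}
Here $\one_T\in\R^n$ is the indicator of $T$. The design $X$ consists of the $n$ columns of
$\sqrt n\,I_n$, followed by the columns $\sqrt n\,H_{l,i}/\tn{H_{l,i}}$. Thus $p=n+|L|g$. Define
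\begin{equation}
\label{eq:theta}
\vartheta=\frac c{1+2g+c^2mg},\qquad \sigma^2=\frac{1+2g}{1+2g+c^2mg},\qquad
\eta=\frac{\vartheta\mu mg}{\sqrt n}.
\end{equation}
These three numbers depend on $(T,V)$ only through $m$.

\begin{lemma}
\label{lem:planted}
Let $(Y,H)\sim\mathcal M(T,V)$ with $|T|\sim s^{r-\delta}$ and $m\sim s^{1-r}$. Set
\[
\beta_j=-\eta\,1_{\{j\in T\}}\quad(j\in[n]),\qquad
\beta_{l,i}=1_{\{l\in V\}}\,\vartheta\tn{H_{l,i}}/\sqrt n .
\]
Then the following hold.
\begin{enumerate}
\item[(a)] $Y-X\beta$ has law $N(0,\sigma^2I_n)$ and is independent of $H$.
\item[(b)] $(X,\beta,\sigma)\in\mathcal P_s$ with probability tending to one.
\item[(c)] $s^{\alpha+r'}\lambda^2\sigma^2=o(|T|\eta^2)$.
\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:reduction}
There is a randomized polynomial time map which takes a graph on $[N]$ and a vertex
$x\notin[n]$, and returns a pair $(Y,H)$ with $L=[N]\setminus([n]\cup\{x\})$, such that the
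following holds. If the graph is $G(N,1/2)$ with a clique added on a fixed set $Q\ni x$, then the
law of $(Y,H)$ is within $o(1)$ of $\mathcal M(Q\cap[n],Q\cap L)$ in total variation, uniformly
in $Q$ and $x$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that the infimum is at least some $\pi_0>0$ along a subsequence of values of $s$.
We construct a test for the planted clique. Let $q=\lceil\log^2N\rceil$.
For every vertex $x\notin[n]$ and every $m\in[N]$, carry out the following steps.
\begin{enumerate}
\item Generate $(Y,H)$ by Lemma~\ref{lem:reduction}, form $X$, and compute $\sigma$ and $\eta$
from \eqref{eq:theta}.
\item Run the estimator, and let $J=\{j\in[n]:|\widehat\beta_j|\ge\eta/2\}$.
\item Reject if $|J|\ge q$ and at least $q$ vertices outside $[n]$ are each adjacent to at
least $3|J|/4$ vertices of $J$.
\end{enumerate}
The test accepts if no run rejects. It takes polynomial time.

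Under $\PP_0$, Hoeffding's inequality and a union bound show that sets as in Step 3 exist with
probability at most $\sum_{j\ge q}N^{j+q}e^{-jq/8}\le\sum_{j\ge q}(N^2e^{-q/8})^j$.
This tends to zero, and so does $\PP_0(\text{reject})$.

Under $\PP_1$, let $Q$ be the clique and $T=Q\cap[n]$. The variable $|T|$ is hypergeometric,
with mean $\omega n/N$ and variance at most its mean. So
$\big||T|-\omega n/N\big|\le(\omega n/N)^{2/3}$ with probability tending to one. Condition on
such a $Q$, and consider the run with $x=\min(Q\setminus[n])$ and $m=\omega-|T|-1$.
By \eqref{eq:scales}, $|T|\sim s^{r-\delta}$ and $m\sim s^{1-r}$.

By Lemma~\ref{lem:reduction}, we may replace the law of the data in this run by
$\mathcal M(T,V)$, with $V=Q\cap L$, at a cost of $o(1)$ in probability. Now condition on $H$
and apply Lemma~\ref{lem:planted}. With probability at least $\pi_0-o(1)$,
\[
|J\triangle T|\le4\tn{\widehat\beta-\beta}^2/\eta^2
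\le4s^{\alpha+r'}\lambda^2\sigma^2/\eta^2=o(|T|).
\]
In that case $|J|\ge q$ for large $s$, and each of the $m\ge q$ vertices of $V$ has at least
$|J\cap T|\ge3|J|/4$ neighbors in $J$. Hence $\PP_1(\text{reject})\ge\pi_0-o(1)$.
In view of \eqref{eq:scales}, this contradicts Assumption~\ref{ass:pc}.
\end{proof}

\section{Conclusion}
The sparse oracle inequalities hold for every normalized design on which sparse vectors are
identifiable, with a constant of order $1/\Lmin(2s)$. The upper sparse eigenvalue matters for
least squares refitting, which can lose a factor $s/s_0$. It also matters for computation: in
polynomial time one loses at most $\min\{\Lmax(s),s_0,\sqrt{s/s_0}\}$, and under the planted
clique conjecture this exponent cannot be lowered. We leave open the adaptation to unknown
$\sigma$ and the sharp numerical constants.

\appendix
\section{Proof of Proposition~\ref{prop:ols}}
Let $\beta_1=\lambda\sigma\sqrt s$, let $\beta_j=\lambda\sigma\sqrt{(k-1)/(s-1)}$ for
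$2\le j\le s$, and let the other coordinates vanish. Then $s_0=k$. The empty model has loss at
least $\beta_1^2=s\lambda^2\sigma^2$.

Now let $1\le i=|I|\le2k$, and put $R=\lambda\sigma\sqrt{(k-1)(s-1)}$. At least
$s-1-2k\ge(s-1)/2$ of the small coefficients lie outside $I$, so $\norm{\beta_{I^c}}_1\ge R/2$.
On $\T_a$ we have $\norm{A^T\xi}_\infty\le R/8$. The OLS estimator satisfies
$A_I^TA_I(\widehat\beta_I-\beta_I)=A_I^TA_{I^c}\beta_{I^c}+A_I^T\xi$. Summing these $i$ equations
and using \eqref{eq:equi}, we get
\[
\frac{i+1}2\,\one^T(\widehat\beta_I-\beta_I)
=\frac i2\norm{\beta_{I^c}}_1+\one^TA_I^T\xi\ \ge\ \frac{iR}8 .
\]
So $\one^T(\widehat\beta_I-\beta_I)\ge R/8$. By the Cauchy--Schwarz inequality,
$\tn{\widehat\beta_I-\beta_I}^2\ge R^2/(128k)\ge s\lambda^2\sigma^2/512$.\qed

\section{Proofs for Lemmas in Section~\ref{sec:scores}}
\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $R=\norm{z_{U^c}}_1$; the case $R=0$ is immediate. Draw $j_1,\dots,j_m$ independently from
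$U^c$, choosing $j$ with probability $|z_j|/R$, and set
$z'=z_U+(R/m)\sum_{i\le m}\operatorname{sign}(z_{j_i})e_{j_i}$.
Then $z'$ is $(|U|+m)$-sparse and $\E z'=z$. The summands are independent and the columns of $A$
are unit vectors, so $\E\tn{Az'}^2\le\tn{Az}^2+R^2/m$. On the other hand, Jensen's inequality gives
\[
\E\tn{Az'}^2\ge\Lmin(|U|+m)\,\E\tn{z'}^2\ge\Lmin(|U|+m)\tn z^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
Write $\phi=\Lmin(2s)$.

(a) Equip $\R^n\times\R^{U^c}$ with the norm $(\tn\cdot^2+\norm\cdot_1^2/m)^{1/2}$. Its dual
norm is $(\tn\cdot^2+m\norm\cdot_\infty^2)^{1/2}$. By Lemma~\ref{lem:transfer}, the functional
$(Az,z_{U^c})\mapsto\ip{v,z}$ is well defined on the subspace $\{(Az,z_{U^c}):z\in\R^p\}$ and has
norm at most $\phi^{-1/2}$. The Hahn--Banach theorem gives $w\in\R^n$ and $f\in\R^{U^c}$ with
$\tn w^2+m\norm f_\infty^2\le1/\phi$ and $\ip{v,z}=\ip{w,Az}+\ip{f,z_{U^c}}$ for all $z$.
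Thus $v-A^Tw=f$, which proves (a).

(b) The vector $w=A_U(A_U^TA_U)^{-1}v$ is feasible and $\tn w^2\le1/\Lmin(|U|)$. Therefore
\[
N_U^2(w)\le(1+\Lmax(2s))\tn w^2\le2\Lmax(2s)/\Lmin(|U|).
\]
If $|U|=2s$, the same vector has $N_U^2(w)=\tn w^2+1\le2/\phi$. If $|U|<2s$, take $w$ from (a),
with $v$ extended by zeros. It is feasible, and a set $V\supseteq U$ with $|V|\le2s$ has at most
$m$ elements outside $U$. Hence
$N_U^2(w)\le\tn w^2+1+m\norm{A^Tw-v}_\infty^2\le2/\phi$.
\end{proof}

\section{Proofs for Lemmas in Section~\ref{sec:selection}}
\begin{proof}[Proof of Lemma~\ref{lem:noise}]
The score vectors are deterministic, and a standard normal variable $\zeta$ satisfies
$\PP(\zeta^2>2z)\le e^{-z}$ for $z\ge0$. By \eqref{eq:weights}, a given pair $(U,v)$ with
$|U|=t+d$ violates the bound with probability at most
\[
\exp\Big(-\sum_{j=t+1}^{t+d}\ell_j-2t-x\Big)\le\frac{(t+d)!}{t!\,(8p)^d}\,e^{-2t-x}.
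\]
There are at most $3^{t+d}p^d/d!$ such pairs. Since $24/5<e^2$,
\[
\PP(\mathcal E^c)\le3^te^{-2t-x}\sum_{d\ge0}\binom{t+d}d\Big(\frac38\Big)^d
=3^te^{-2t-x}\Big(\frac85\Big)^{t+1}\le2e^{-x}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:missing}]
Let $v\in\mathcal N_U$ and $w=w_{U,v}$. The vector $\beta_T-b$ is supported in $U$ and
$A_U^Tw=v$, so
\[
\ip{w,y-Ab}=\ip{v,\beta_T-b}+\ip{A^Tw,u}+\ip{w,\xi}.
\]
The set $V=U\cup S=J\cup S$ contains $U$ and $\supp(u)$, and it has at most $2s$ elements.
Put $R^2=E+\Delta(T,U)$. On $\mathcal E$, the Cauchy--Schwarz inequality gives
\[
|\ip{A^Tw,u}+\ip{w,\xi}|\le\tn{A_V^Tw}\tn u+\tn w\big(\Delta(T,U)+2\sigma_n^2x\big)^{1/2}
\le N_U(w)\,R .
\]
Taking $b=\beta_T$ proves \eqref{eq:Zupper}.

If $b\ne\beta_T$, choose $v\in\mathcal N_U$ within distance $1$ of
$(\beta_T-b)/\tn{\beta_T-b}$. Then
\[
\tfrac12\tn{\beta_T-b}\le\ip{v,\beta_T-b}\le N_U(w)\,(Z_U(b)+R).
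\]
Squaring and applying Lemma~\ref{lem:score}(b) proves \eqref{eq:Zlower}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
By minimality and \eqref{eq:Zupper},
\begin{equation}
\label{eq:basic}
\crit(I,\widehat\beta)\le\crit(T,\beta_T)\le E+2\pen(t).
\end{equation}
The left side is at least $2\pen(|I|)$, which gives \eqref{eq:size}.

Let $U=I\cup T$. If $U$ is empty, the loss equals $\tn u^2$ and \eqref{eq:loss} holds.
Otherwise, put
\[
P=\pen(|U|)-\pen(t),\qquad P'=\pen(|U|)-\pen(|I|),
\]
so that $\pen(t)-\pen(|I|)=P'-P$. Taking $J=T$ in the definition of $\crit(I,\widehat\beta)$, we
get from \eqref{eq:basic}
\[
Z_U^2(\widehat\beta)\le E+\Delta(I,U)+2(P'-P)=E+3P'-2P+4\sigma_n^2|I| .
\]
Next, $\Delta(T,U)=P+4\sigma_n^2t$. Since $\ell_j>2$, we also have
$4\sigma_n^2(|I|-t)\le4\sigma_n^2(|U|-t)\le P$. Hence \eqref{eq:Zlower} with $J=I$ yields
\[
\tn{\widehat\beta-\beta_T}^2\le16G\,\big(2E+3P'-P+4\sigma_n^2(|I|+t)\big)
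\le16G\,(2E+3P'+8\sigma_n^2t).
\]
Let $f=|T\setminus I|=|U|-|I|$. The weights are nonincreasing and $|U|\ge t$. By
\eqref{eq:weights} and $\sum_{j\le t}\log(t/j)\le t$,
\[
P'=2\sigma_n^2\sum_{j=|U|-f+1}^{|U|}\ell_j\le2\sigma_n^2\sum_{j=t-f+1}^t\ell_j
\le2\sigma_n^2(f\ell_t+t).
\]
Therefore
\begin{equation}
\label{eq:almost}
\tn{\widehat\beta-\beta_T}^2\le16G\,\big(2\tn u^2+\sigma_n^2(4x+14t)\big)
+96\,G\sigma_n^2\ell_t\,f .
\end{equation}
Each $j\in T\setminus(I\cup W)$ has $\widehat\beta_j=0$ and
$96\,G\sigma_n^2\ell_t\le\beta_j^2/2$. So the last term of \eqref{eq:almost} is at most
$96\,G\sigma_n^2\ell_t|W|+\frac12\tn{\widehat\beta-\beta_T}^2$. Rearranging gives
\[
\tn{\widehat\beta-\beta_T}^2\le32G\,\big(2\tn u^2+\sigma_n^2(4x+14t+6|W|\ell_t)\big).
\]
Now \eqref{eq:loss} follows from
$\tn{\widehat\beta-\beta}^2\le2\tn{\widehat\beta-\beta_T}^2+2\tn u^2$ and $G\ge1$.
\end{proof}

\section{Proofs for Lemmas in Section~\ref{sec:poly}}
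\begin{proof}[Proof of Lemma~\ref{lem:lasso}]
Let $h=\beta_{\init}-\beta$. On $\T_a$ we have $\norm{A^T\xi}_\infty\le\lambda_n/2$. The
optimality condition for \eqref{eq:lasso} then gives, for every $b$ and $z=\beta_{\init}-b$,
\[
2\ip{Ah,Az}\le\lambda_n\norm z_1+2\lambda_n(\norm b_1-\norm{b+z}_1)
\le3\lambda_n\norm{z_{T_0}}_1-\lambda_n\norm{z_{T_0^c}}_1+4\lambda_n\norm{b_{T_0^c}}_1 .
\]
The left side equals $\tn{Ah}^2+\tn{Az}^2-\tn{A(\beta-b)}^2$. Hence, with
$B=\tn{A(\beta-b)}^2+4\lambda_n\norm{b_{T_0^c}}_1$,
\begin{equation}
\label{eq:lassobasic}
\tn{Ah}^2+\tn{Az}^2+\lambda_n\norm{z_{T_0^c}}_1\le3\lambda_n\norm{z_{T_0}}_1+B .
\end{equation}
Suppose that $\lambda_n\norm{z_{T_0}}_1>B$. Then $\norm{z_{T_0^c}}_1\le4\norm{z_{T_0}}_1$ and
$\tn{Az}^2\le4\lambda_n\norm{z_{T_0}}_1$. The RE condition gives
$\norm{z_{T_0}}_1^2\le s_0K^2\tn{Az}^2$, and so $\norm{z_{T_0}}_1\le4K^2\lambda_ns_0$.
In either case, \eqref{eq:lassobasic} implies
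\[
\tn{Ah}^2+\lambda_n\norm z_1\le4\lambda_n\norm{z_{T_0}}_1+B
\le5\max\{B,\,4K^2\lambda_n^2s_0\}.
\]
We apply this twice, using \eqref{eq:tail} and $\lambda\sigma\le\lambda_n/2$.
For $b=\beta$ we have $z=h$ and $B\le2\lambda_n^2\sqrt{ss_0}$.
For $b=\beta_{T_0}$ we have $B=\tn{Au}^2\le\bar\Lambda\lambda_n^2s_0/4$. It follows that
\[
\norm h_1\le20K^2\lambda_n\sqrt{ss_0},\qquad \tn{Ah}^2\le20K^2\lambda_n^2\rho_1s_0 .
\]
Finally, Lemma~\ref{lem:transfer} with $U=\emptyset$ and $m=2s$ gives
$\phi\tn h^2\le\tn{Ah}^2+\norm h_1^2/(2s)\le220K^4\lambda_n^2\rho_1s_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:debias}]
Let $\T'$ be the event that $|\ip{w_j,\xi}|\le\lambda_n\tn{w_j}$ for all $j$. It fails with
probability at most $p\exp(-\lambda_n^2/(2\sigma_n^2))\le p^{-3}$.
With $h=\beta_{\init}-\beta$, we have
\[
\widetilde\beta_j-\beta_j=\ip{w_j,\xi}+\ip{e_j-A^Tw_j,h}.
\]
By Lemma~\ref{lem:score}(a) with $U=\emptyset$,
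$\tn{w_j}^2+2s\norm{A^Tw_j-e_j}_\infty^2\le1/\phi$. On $\T_a\cap\T'$, the Cauchy--Schwarz
inequality and Lemma~\ref{lem:lasso} give
\[
|\widetilde\beta_j-\beta_j|^2\le\frac1\phi\Big(\lambda_n^2+\frac{\norm h_1^2}{2s}\Big)
\le\frac{201K^4\lambda_n^2s_0}\phi .\qedhere
\]
\end{proof}

\section{Proofs for Lemmas in Section~\ref{sec:hard}}
\begin{proof}[Proof of Lemma~\ref{lem:planted}]
Write $H=M+H^\circ$, where $M_{l,i}=1_{\{l\in V\}}\mu\one_T$. The rows of $(Y,H^\circ)$ are
i.i.d.\ centered Gaussian vectors. Let $\Omega$ be the covariance matrix of a row of $H^\circ$.
For $v\in\R^{L\times[g]}$, put $\bar v_l=\sum_iv_{l,i}$. Then
\begin{equation}
\label{eq:omega}
v^T\Omega v=\tn v^2+2\sum_{l\in L}\bar v_l^2+c^2\Big(\sum_{l\in V}\bar v_l\Big)^2 .
\end{equation}
For large $s$ we have $c^2m\le\kappa^2n\to0$. Hence $\sigma\to1$ and
$\vartheta\sim c/(2g)$, the diagonal entries of $\Omega$ are $3+o(1)$, and
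$\tn v^2\le v^T\Omega v\le4g\tn v^2$.

(a) By the definitions of $X$, $\beta$ and $\eta$,
\[
X\beta=\vartheta\sum_{l\in V,\,i\le g}H_{l,i}-\vartheta\mu mg\,\one_T
=\vartheta\sum_{l\in V,\,i\le g}H^\circ_{l,i}.
\]
So the rows of $(Y-X\beta,H^\circ)$ are i.i.d.\ centered Gaussian vectors. Within a row, the
covariance of $Y-X\beta$ with $H^\circ_{l,i}$ is zero for $l\notin V$. For $l\in V$ it equals
$c-\vartheta(1+2g+c^2mg)=0$. Thus $Y-X\beta$ is independent of $H$, and its entries have variance
$1-\vartheta cmg=\sigma^2$.

(b) We use the following bound of \citet{DS01}. Let $\Psi$ be an $n_1\times n_2$ matrix with
independent standard normal entries, where $n_1\ge n_2$. With probability at least
$1-2e^{-\tau^2/2}$, all its singular values lie within $\sqrt{n_2}+\tau$ of $\sqrt{n_1}$.

For large $s$ we have $2s\le n\le p\le Ng\le s^2$. Let $d=400s$ and $\tau^2=6d\log p$, so that
$\sqrt d+\tau=o(\sqrt n)$. Fix $J\subseteq[n]$ and $F\subseteq L\times[g]$, both of size $d$.
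The matrix $\Psi=H_F^\circ\,\Omega_{FF}^{-1/2}$ has independent standard normal entries. Apply the
bound to $\Psi$ and to its $d\times d$ submatrix with rows in $J$, and take a union bound over the
at most $p^{2d}$ pairs $(J,F)$. With probability at least $1-4p^{-d}$, uniformly over $d$-sparse
$z\in\R^n$ and $d$-sparse $v$,
\[
\tn{H^\circ v}^2=(1+o(1))\,n\,v^T\Omega v,\qquad
|\ip{z,H^\circ v}|\le o(\sqrt n)\,\tn z\,(v^T\Omega v)^{1/2}.
\]
For the mean, \eqref{eq:omega} gives
$\tn{Mv}^2=\mu^2|T|(\sum_{l\in V}\bar v_l)^2\le|T|m\;v^T\Omega v$, and
$|T|m\sim s^{1-\delta}=o(n)$. Together these give, uniformly over the same $z$ and $v$,
\[
\tn{\sqrt n\,z+Hv}^2/n=(1+o(1))\,\big(\tn z^2+v^T\Omega v\big).
\]
In particular $\tn{H_{l,i}}^2/n=3+o(1)$ for all columns. After the columns are normalized, we
obtain for large $s$
\[
\Lmin(d)\ge1/4,\qquad \Lmax(d)\le2g\le s^\gamma .
\]
For the RE condition, let $h\in\R^p$ and $|J|\le s$ satisfy
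$\norm{h_{J^c}}_1\le6\norm{h_J}_1$. Then $\norm h_1^2\le49s\tn{h_J}^2$, and
Lemma~\ref{lem:transfer} gives
$\tn{Ah}^2\ge(\frac14-\frac{49}{400})\tn{h_J}^2\ge\frac19\tn{h_J}^2$. So $K(s,6)\le3$.

It remains to bound $s_0$. We have $\beta_{l,i}\le2\vartheta\le c/g$, and therefore
$n\sum_{l,i}\beta_{l,i}^2\le nm\kappa^2/g=O(s^{\alpha-\delta})$. Since $r\le\alpha$,
\[
s_0\le1+|T|+\frac{n\sum_{l,i}\beta_{l,i}^2}{2\sigma^2\log p}=O(s^{\alpha-\delta}),
\]
which is at most $s^\alpha$ for large $s$.

(c) We have $n\eta^2\sim\mu^4\kappa^2m^2/4\sim\mu^4s^{\alpha-3\delta}/4$. Hence
$n|T|\eta^2\sim\mu^4s^{\alpha+r-4\delta}/4=\mu^4s^{\alpha+r'+\delta}/4$. The claim follows because
$\mu^{-4}=O(\log^2s)$ and $n\lambda^2\sigma^2=O(\log s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
We first turn edges into Gaussian variables. Let $\varphi$ be the standard normal density, let
$R=(\log2)/\mu$, and set
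\[
\psi(z)=\big(e^{\mu(z-\mu/2)}-1\big)\,1_{\{|z-\mu/2|\le R\}}.
\]
Then $|\psi|\le1$. On the interval $|z-\mu/2|\le R$ we have
$\varphi(z)\psi(z)=\varphi(z-\mu)-\varphi(z)$, which is odd about $\mu/2$. So
$\int\varphi\psi=0$, and $f_1=\varphi(1+\psi)$ and $f_0=\varphi(1-\psi)$ are densities whose
average is $\varphi$. The density $f_1$ agrees with that of $N(\mu,1)$ on this interval. The total
variation distance between them is therefore at most $e^{-(R-\mu/2)^2/2}$, which is at most
$N^{-3}$ for large $N$.

To sample from $f_1$ or $f_0$, draw a standard normal $z$ and accept it with probability
$(1\pm\psi(z))/2$. We allow $N$ attempts, which all fail with probability $2^{-N}$.

For each $j\in[n]\cup\{x\}$ and $l\in L$, draw $B_{jl}$ from $f_1$ if $\{j,l\}$ is an edge and
from $f_0$ otherwise. These variables are independent. Their law is $f_1$ if $j,l\in Q$, and
exactly $N(0,1)$ in all other cases. Write $B_l=(B_{jl})_{j\in[n]}$, $T=Q\cap[n]$ and $V=Q\cap L$.
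At a total variation cost of at most $N^2(N^{-3}+2^{-N})$, we may assume that
\[
B_l=1_{\{l\in V\}}\,\mu\one_T+G_l',\qquad B_{xl}=1_{\{l\in V\}}\,\mu+\zeta_l,
\]
where the $G'_l\sim N(0,I_n)$ and $\zeta_l\sim N(0,1)$ are all independent.

Now draw fresh independent $N(0,I_n)$ vectors $Y$, $G_l''$ and $G_{l,i}$. The event
$\kappa\tn Y>1$ has probability at most $\kappa^2n=o(1)$, and on it we return an arbitrary pair.
Otherwise we return $Y$ and
\[
H_{l,i}=B_l+\kappa B_{xl}\,Y+(I_n-\kappa^2YY^T)^{1/2}G_l''+G_{l,i}.
\]
Given $Y$, the vectors $G_l'+\kappa\zeta_lY+(I_n-\kappa^2YY^T)^{1/2}G_l''$ are independent with
law $N(0,2I_n)$, and they are independent of the $G_{l,i}$. Since $c=\mu\kappa$, the conditional
law of $H$ given $Y$ is the one in \eqref{eq:planted}.
\end{proof}

\end{document}
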